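\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}

\begin{document}
\begin{center}
{\large\bf Infinitely many solutions to the logarithmic\\ and dual Minkowski problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 15pt
\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:} For $3\le n\le 6$ and a suitable $\tau>0$, the logarithmic Minkowski problem in $\R^n$ with density $e^{\tau u_n}$ has infinitely many smooth solutions. The dual Minkowski problem has infinitely many smooth solutions for some positive polynomial density whenever $n\ge3$, $q>1$ and $q(n-3)^2<4(n-2)^2$, and this density can be even if $q<n-1$. For all $n\ge2$ and $q>1$, the number of solutions is unbounded over smooth positive densities.
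\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

We work in $\R^n$, $n\ge2$, with unit sphere $\Sn$ and standard basis $e_1,\dots,e_n$, and we write $u_n=u\cdot e_n$. Let $K$ be a convex body with the origin in its interior, with support function $h_K$ and outer unit normal $\nu_K$. The \emph{$q$-th dual curvature measure} of $K$, introduced by Huang, Lutwak, Yang and Zhang \cite{HLYZ}, is given by
\begin{equation}\label{Cq}
\widetilde C_q(K,\eta)=\frac1n\int_{\nu_K^{-1}(\eta)}(x\cdot\nu_K(x))\,|x|^{q-n}\,d\mathcal H^{n-1}(x),\quad \text{for Borel }\eta\subset\Sn .
\end{equation}
The \emph{dual Minkowski problem} is to recover $K$ from this measure. For $q=n$ the measure is the cone-volume measure, and one speaks of the \emph{logarithmic Minkowski problem} \cite{BLYZ}. By a \emph{solution} for a density $f$ we always mean a convex body $K$ with the origin in its interior and $d\widetilde C_q(K,\cdot)=\frac1nf\,du$. For bodies of class $C^\infty_+$, that is, with smooth boundary of positive curvature, this is the Monge--Amp\`ere equation
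\begin{equation}\label{MA}
h\,|\nabla h|^{q-n}\det(h_{ij}+h\delta_{ij})=f\quad\text{on }\Sn,
\end{equation}
where $h=h_K$ and $\nabla h$ is its gradient in $\R^n$.

Solutions are unique for $q<0$ by Zhao \cite{Zhao}. Among origin-symmetric bodies, Xiong and Yang \cite{XY} proved uniqueness for $0<q<n=2$. For every $q>n$ they found a smooth even density with two solutions, extending \cite{HJ,CCL}. They also reduced the case $0<q<n$ to the log Brunn--Minkowski conjecture. The inequality in that conjecture has since been proved in the preprint \cite{OpenAI}, and Liu, Sun and Xiong \cite{LSX} extended it to centered bodies and determined its equality cases. Hence origin-symmetric solutions are unique for all $0<q<n$.

Much less is known about the number of solutions when no symmetry is imposed. For $q=n$, equation \eqref{MA} describes the self-similar solutions of an anisotropic Gauss curvature flow. If $f=1$, the ball is the only one. This was conjectured by Firey \cite{Firey}, and proved by Andrews \cite{Andrews} for $n=3$ and by Brendle, Choi and Daskalopoulos \cite{BCD} for all $n$. For general data, non-uniqueness was shown by Yagisita \cite{Yag} in the plane and by Chen, Li and Zhu \cite{CLZ}. The solution sets of the discrete problem are studied by Baumbach, Chen and Henk \cite{BCH}. For the $L_p$ Minkowski problem with sufficiently negative $p$, He, Li and Wang \cite{HLW} constructed smooth densities with arbitrarily many solutions.

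Infinite families of solutions can arise for trivial reasons. One may dilate the summands of a direct sum, in which case the measure is singular, or apply rotations that preserve $f$. It is natural to ask whether a smooth positive density has only finitely many solutions apart from such rotations. We show that the answer is no, already for a very simple modification of Firey's equation in $\R^3$.

\begin{theorem}\label{log}
If $3\le n\le6$, then there exists $\tau>0$ such that the equation
\[
h\det(h_{ij}+h\delta_{ij})=e^{\tau u_n}\quad\text{on }\Sn
\]
has infinitely many solutions in $C^\infty_+$. Moreover, for every $N$, the density $e^{\tau'u_n}$ has at least $N$ solutions in $C^\infty_+$ for all $\tau'$ close enough to $\tau$.
\end{theorem}

\begin{theorem}\label{dual}
Let $n\ge3$, $q>1$ and
\begin{equation}\label{range}
q(n-3)^2<4(n-2)^2.
\end{equation}
Then there is a polynomial $g$, positive on $[-1,1]$, such that \eqref{MA} with $f(u)=g(u_n)$ has infinitely many solutions in $C^\infty_+$. If in addition $q<n-1$, then $g$ can be chosen even.
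\end{theorem}

Condition \eqref{range} holds for every $q$ if $n=3$, and for every $n\ge3$ if $q\le4$. For $q=n\ge3$ it means $n\le6$. The solutions $K_j$ in both theorems satisfy
\[
h_{K_j}(-e_n)\to0\quad\text{and}\quad \inf_j h_{K_j}(e_n)>0.
\]
So they fall into infinitely many classes under rotations, and no positive a priori lower bound holds for the smooth solutions of one fixed analytic equation. The last part of Theorem \ref{dual} shows how much the uniqueness for $0<q<n$ depends on the symmetry of the unknown body: an even density has at most one origin-symmetric solution, but it may have infinitely many others.

Without \eqref{range} we obtain the following.

\begin{theorem}\label{all}
Let $n\ge2$ and $q>1$. There is an integrable density, positive and real analytic on $\Sn\setminus\{-e_n\}$, that has infinitely many solutions. For every $N$, there is a smooth positive density with at least $N$ solutions in $C^\infty_+$.
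\end{theorem}

We do not decide whether a smooth positive density can have infinitely many solutions for $q=n\ge7$, and we do not treat $0<q\le1$. Nor do we decide whether an even cone-volume measure forces a body to be origin-symmetric.

Our method is to tune $f$ until \eqref{MA} has a singular solution of revolution whose boundary passes through the origin. Local solutions of this kind go back to Chou and Wang \cite{CW}. Under \eqref{range}, the solutions of the reduced differential equation that start just below the origin spiral around the singular one, and each half turn yields a smooth closed hypersurface. The idea of deducing multiplicity from oscillation about a singular solution comes from the work of Gelfand \cite{Gel} and of Joseph and Lundgren \cite{JL} on semilinear equations in a ball.

Section 2 reduces \eqref{MA} to a planar system. Section 3 establishes the oscillation. The three theorems are proved in Section 4.

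\vskip 20pt
\section{\bf Preliminaries}

We use the following regularity result of B\"or\"oczky and Fodor \cite[Theorem 1.5]{BF}, combined with elliptic bootstrapping as in \cite[Section 2]{XY}.

\begin{theorem}[\cite{BF}]\label{reg}
If $f\in C^\infty(\Sn)$ is positive, then every solution for $f$ is of class $C^\infty_+$.
\end{theorem}

Write $u=(v\sin\theta,-\cos\theta)$ with $v\in\mathbb S^{n-2}$ and $0\le\theta\le\pi$, so that $\theta=0$ is the south pole $-e_n$. All densities below are functions of $\theta$ that are positive and continuous on $(0,\pi]$ and integrable on $\Sn$. Convergence in $L^1$ refers to the measure $\sin^{n-2}\theta\,d\theta$.

A \emph{profile} for $f$ is a solution $(R,Z)$, on an interval of angles, of
\begin{equation}\label{sys}
R'=\ell\cos\theta,\qquad Z'=\ell\sin\theta,\qquad \ell=\frac{f\sin^{n-2}\theta}{h\,\rho^{q-n}R^{n-2}},
\end{equation}
with $R>0$ and $h>0$, where
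\[
h=R\sin\theta-Z\cos\theta,\qquad \rho=(R^2+Z^2)^{1/2}.
\]
We include an endpoint of the interval when $(R,Z)$ has a limit there. In the region $R>0$, $h>0$ the system is locally Lipschitz in $(R,Z)$. There, profiles are determined by one value, and they depend continuously on this value and on $f\in L^1$.

From \eqref{sys} we get $h'=R\cos\theta+Z\sin\theta$, $h''+h=\ell$, and
\begin{equation}\label{P}
(R^{n-1})'=(n-1)\frac{\rho^{n-q}}{h}\,f\cos\theta\sin^{n-2}\theta .
\end{equation}
The derivative of $R(\alpha)\sin\theta-Z(\alpha)\cos\theta$ in $\alpha$ is $\ell(\alpha)\sin(\theta-\alpha)$. Hence
\begin{equation}\label{supp}
h(\theta)\ge R(\alpha)\sin\theta-Z(\alpha)\cos\theta\quad\text{for }\alpha\le\theta .
\end{equation}

\begin{lemma}\label{body}
Suppose a profile on $[0,\pi]$ satisfies $R(0)=R(\pi)=0$ and $Z(0)<0<Z(\pi)$. Then the points $(R(\theta)v,Z(\theta))$ form the boundary of a solution for $f$.
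\end{lemma}

\begin{proof}
The profile has unit tangent $(\cos\theta,\sin\theta)$ and both ends on the axis. So it generates a convex body $K$ of revolution, with support function $h$ and with the origin in its interior. Away from the poles its surface area measure is $\ell\,(R/\sin\theta)^{n-2}du$, and each of the normals $\pm e_n$ is attained at a single point. Now \eqref{Cq} and \eqref{sys} give $d\widetilde C_q(K,\cdot)=\frac1nf\,du$.
\end{proof}

\begin{lemma}\label{ends}
Let $\theta_1\in(\pi/2,\pi)$ and $R_1,Z_1>0$. The profile with value $(R_1,Z_1)$ at $\theta_1$ continues to a terminal angle $T\le\pi$, and is of exactly one of the following types:
\[
\emph{flat: } T=\pi,\ R(T)>0;\qquad \emph{closed: } T=\pi,\ R(T)=0;\qquad \emph{pointed: } T<\pi,\ R(T)=0 .
\]
On $[\theta_1,T)$ we have
\begin{equation}\label{drop}
(R^{n-1})'\le-c\,f\,|\cos\theta|\sin^{n-2}\theta,
\end{equation}
where $c>0$ is independent of $f$ and locally uniform in $(R_1,Z_1)$. The angle $T$, and the profile extended by a constant to $[\theta_1,\pi]$, depend continuously on $(R_1,Z_1)$ and $f\in L^1$, the latter in the uniform norm. In particular, being flat and being pointed are open conditions.
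\end{lemma}

\begin{proof}
For $\theta\ge\theta_1$, the function $R$ decreases and $0\le Z'\le|\tan\theta_1|\,|R'|$. Thus
\begin{equation}\label{bounds}
Z_1\le Z\le Z_1+|\tan\theta_1|R_1,\qquad Z_1|\cos\theta_1|\le h\le\rho\le R_1+Z .
\end{equation}
So the profile continues until $R$ vanishes or $\theta=\pi$, and \eqref{drop} follows from \eqref{P}.

At a flat profile, the continuity is the usual one for differential equations. Suppose $R(T)=0$, and take $\alpha<T$ close to $T$. Nearby profiles are close to the given one on $[\theta_1,\alpha]$, so their value $R(\alpha)$ is small. After $\alpha$ they move by at most $(1+|\tan\theta_1|)R(\alpha)$. Their terminal angles exceed $\alpha$. If $T<\pi$, then \eqref{drop} prevents these angles from exceeding $T$ by more than a small amount.
\end{proof}

\vskip 20pt
\section{\bf The oscillation}

From now on $q>1$. We consider densities of the form
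\begin{equation}\label{form}
f(u)=g(u_n)(1+u_n)^{(k+1-n)/2},\qquad k\ge1,\quad g\in C^1[-1,1],\quad g>0 .
\end{equation}
The main case is $k=n-1$, in which $f(u)=g(u_n)$.

For $\theta<\pi/2$ put $r=\tan\theta$ and $\varphi=h/\cos\theta=rR-Z$. Then \eqref{sys} becomes
\begin{equation}\label{chart}
\frac{d\varphi}{dr}=R,\qquad \varphi\,\rho^{q-n}R^{n-2}\frac{dR}{dr}=r^{k-1}F(r),\qquad \rho^2=R^2+(rR-\varphi)^2,
\end{equation}
where $r^{k-1}F(r)=f\sin^{n-2}\theta\cos^2\theta$. The function $F$ is positive and continuous on $[0,\infty)$, and $F(r)=F(0)+O(r^2)$, locally uniformly in $g\in C^1[-1,1]$.

\begin{lemma}\label{regular}
For each $\varepsilon>0$ there is exactly one profile $(R_\varepsilon,Z_\varepsilon)$ with value $(0,-\varepsilon)$ at $\theta=0$. It exists on $[0,\pi/2)$. Uniformly on compact subsets of this interval, it depends continuously on $\varepsilon$ and on the density \eqref{form} in $L^1$, with $k$ allowed to vary.
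\end{lemma}

We call it the \emph{regular profile}. Its uniqueness uses only that $F$ is positive and continuous near $0$.

\begin{proof}
The conditions on the profile are equivalent to
\begin{equation}\label{int}
\varphi(r)=\varepsilon+\int_0^rR\,ds,\qquad R(r)^{n-1}=(n-1)\int_0^r\frac{\rho^{n-q}}{\varphi}\,s^{k-1}F\,ds .
\end{equation}
Write $R^{n-1}=r^k\Pi$, and express $\varphi$ and $\rho$ through $\Pi$. Then \eqref{int} reads
\[
\Pi(r)=(n-1)\int_0^1s^{k-1}\Big(\frac{F\rho^{n-q}}{\varphi}\Big)(sr)\,ds .
\]
Every solution tends to $\Pi_0=(n-1)F(0)\varepsilon^{n-q-1}/k$ as $r\to0$. For small $r_1$, the right side maps $\{\Pi\in C[0,r_1]:|\Pi-\Pi_0|\le\Pi_0/2\}$ to itself, with Lipschitz constant $O(r_1^{k/(n-1)})$. This gives local existence and uniqueness.

Along the solution $R$ and $Z$ increase, $\varphi\ge\varepsilon$, and
\begin{equation}\label{Zb}
-\varepsilon\le Z\le rR .
\end{equation}
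So $\rho/R\ge1$ is bounded when $r$ is bounded away from $0$ and $\infty$. By \eqref{chart}, the derivative of $R^{q-1}$ is bounded there too. Hence the solution exists for all $r$.

Let $\varepsilon_j\to\varepsilon$ and $f_j\to f$ in $L^1$. By \eqref{int}, the functions $\varphi_j$ and $\rho_j$ lie in $[\varepsilon/2,2\varepsilon]$ on a fixed small interval $[0,r_1]$ for large $j$, and $(\varphi_j,R_j)$ is equicontinuous there. Every limit solves \eqref{int}, so the sequence converges by uniqueness. The convergence then propagates to larger $r$.
\end{proof}

For the rest of this section let $k>1$. Define $\gamma,b,a>0$ by
\begin{equation}\label{const}
\gamma=\frac{k-1}{q},\qquad b=1+\gamma,\qquad a^qb^{q-1}\gamma=F(0).
\end{equation}
Note that $b+(q-1)\gamma=k$. In the variables
\[
t=\log r,\qquad x=\log\frac{\varphi}{ar^b},\qquad y=\log\frac{R}{abr^\gamma},
\]
system \eqref{chart} takes the form
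\begin{equation}\label{LV}
\dot x=b(e^{y-x}-1),\qquad \dot y=\gamma\big(\mu\, e^{-x-(q-1)y}-1\big),
\end{equation}
where
\[
\mu=\frac{F(r)}{F(0)}\Big(1+r^2\Big(1-\frac{e^{x-y}}{b}\Big)^2\Big)^{\frac{n-q}{2}} .
\]
For bounded $(x,y)$, both $\mu-1$ and its derivatives in $x$ and $y$ are $O(e^{2t})$ as $t\to-\infty$. We call \eqref{LV} with $\mu=1$ the \emph{limit system}. Its linearization at the origin is
\[
J=\begin{pmatrix}-b&b\\-\gamma&-(q-1)\gamma\end{pmatrix},\qquad \operatorname{tr}J=-k,\qquad\det J=(k-1)b .
\]
Both eigenvalues have negative real part. They are non-real exactly when
\begin{equation}\label{focus}
q(k-2)^2<4(k-1)^2 .
\end{equation}
For $k=n-1$ this is \eqref{range}. For $k=2$ it always holds.

\begin{lemma}\label{singular}
There is a profile $(R_*,Z_*)$ on an interval $[0,\theta_0]$ such that, as $\theta\to0$,
\begin{equation}\label{asym}
h_*\sim a\theta^b,\qquad R_*\sim ab\,\theta^\gamma,\qquad Z_*\sim a\gamma\,\theta^b ,
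\end{equation}
with the following properties.

\emph{(i)} For fixed $k$, the angle $\theta_0$ can be chosen locally independent of $g\in C^1[-1,1]$, and $(R_*,Z_*)(\theta_0)$ is continuous in $g$.

\emph{(ii)} $(R_\varepsilon,Z_\varepsilon)(\theta_0)\to(R_*,Z_*)(\theta_0)$ as $\varepsilon\to0$.

\emph{(iii)} If \eqref{focus} holds, then the number of zeros of $h_\varepsilon-h_*$ in $(0,\theta_0)$ tends to infinity as $\varepsilon\to0$.
\end{lemma}

We call $(R_*,Z_*)$, continued as far as possible, the \emph{singular profile} of $f$. Note that $Z_*>0$ for $\theta>0$.

\begin{proof}
The proof has three steps.

\textbf{Step 1.} Construct the singular profile.

Write \eqref{LV} as $\dot w=X(t,w)$, with $w=(x,y)$. Choose an inner product on $\R^2$ and $\kappa>0$ such that $\langle Jz,z\rangle\le-2\kappa\|z\|^2$. Then there are a ball $B=\{\|w\|\le\delta\}$ and a time $t_0$, locally independent of $g$, such that
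\[
\langle D_wX(t,w)z,z\rangle\le-\kappa\|z\|^2,\qquad \|X(t,0)\|\le Ce^{2t}\le\kappa\delta/2
\]
for $w\in B$ and $t\le t_0$. Thus $\frac{d}{dt}\|w\|\le-\kappa\|w\|+Ce^{2t}$ in $B$, and $B$ is forward invariant up to time $t_0$. Two solutions that lie in $B$ at time $t_1$ satisfy
\begin{equation}\label{contr}
\|w(t)-\tilde w(t)\|\le2\delta e^{-\kappa(t-t_1)},\qquad t_1\le t\le t_0 .
\end{equation}
Therefore the solutions with value $0$ at time $-j$ converge, as $j\to\infty$, to a solution $w_*=(x_*,y_*)$ on $(-\infty,t_0]$ with values in $B$ and $\|w_*(t)\|=O(e^{2t})$. This gives \eqref{asym}, with $\theta_0=\arctan e^{t_0}$. By \eqref{contr} the convergence is locally uniform in $g$, which proves (i).

\textbf{Step 2.} Rescale the regular profiles.

Put $\sigma=\varepsilon^{1/b}$, $\Phi(s)=\varphi_\varepsilon(\sigma s)/\varepsilon$ and $U=\Phi'$. Then $\Phi(0)=1$, $U(0)=0$, and \eqref{chart} gives
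\begin{equation}\label{scaled}
m\,U^{q-2}U'=\frac{s^{k-1}F(\sigma s)}{\Phi},\qquad m=\Big(1+\sigma^2\frac{(sU-\Phi)^2}{U^2}\Big)^{\frac{q-n}{2}} .
\end{equation}
By \eqref{Zb}, $|sU-\Phi|\le\max\{1,sU\}$. Fix $S>0$, and let $s\le S$ and $\sigma$ be small. Where $U\ge\sqrt\sigma$, we have $m=1+O(\sigma)$. Where $U\le\sqrt\sigma$, the quantity $mU^{q-2}$ is at most $U^{q-2}$ if $q\le n$, and at most $(2\sigma)^{(q-2)/2}$ if $q>n$. Since $U$ increases and $q>1$, integrating \eqref{scaled} yields
\[
(1+O(\sigma))\frac{U(s)^{q-1}}{q-1}+O(\sigma^{\frac{q-1}{2}})=\int_0^s\frac{z^{k-1}F(\sigma z)}{\Phi(z)}\,dz .
\]
As $\Phi\ge1$, the functions $U$ are uniformly bounded on $[0,S]$. By the Arzel\`a--Ascoli theorem and the last identity, every sequence $\varepsilon\to0$ has a subsequence along which $(\Phi,U)$ converges locally uniformly on $[0,\infty)$. The limit satisfies
\[
\Phi_0'=U_0,\qquad \Phi_0U_0^{q-2}U_0'=F(0)s^{k-1},\qquad \Phi_0(0)=1,\qquad U_0>0\ \text{ on }(0,\infty).
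\]
Let $w_\varepsilon=(x_\varepsilon,y_\varepsilon)$ be the solution of \eqref{LV} given by the regular profile. Along the subsequence,
\begin{equation}\label{lim}
w_\varepsilon(t+\log\sigma)\to w_0(t):=\Big(\log\frac{\Phi_0(e^t)}{ae^{bt}},\ \log\frac{U_0(e^t)}{abe^{\gamma t}}\Big)
\end{equation}
locally uniformly on $\R$. Here $w_0=(x_0,y_0)$ solves the limit system, and it is not constant because $\Phi_0(0)=1$.

\textbf{Step 3.} Prove (ii) and (iii).

It suffices to do so along a subsequence as in Step 2. Put $\xi=y-x$ and $\eta=-x-(q-1)y$. The limit system becomes
\[
\dot\xi=-b(e^\xi-1)+\gamma(e^\eta-1),\qquad \dot\eta=-b(e^\xi-1)-(q-1)\gamma(e^\eta-1).
\]
The function $E=b(e^\xi-1-\xi)+\gamma(e^\eta-1-\eta)$ has compact sublevel sets, and
\[
\dot E=-b^2(e^\xi-1)^2-(q-1)\gamma^2(e^\eta-1)^2
\]
is negative away from the origin. Hence $w_0(t)\to0$ as $t\to\infty$.

Choose $t_2$ with $\|w_0(t_2)\|<\delta$. By \eqref{lim}, $w_\varepsilon(t_2+\log\sigma)\in B$ for small $\varepsilon$. Since $\log\sigma\to-\infty$, \eqref{contr} gives $w_\varepsilon(t_0)\to w_*(t_0)$. This is (ii).

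Under \eqref{focus}, the origin is a hyperbolic focus of the limit system. So the non-constant orbit $w_0$ spirals into it, and $x_0$ changes sign infinitely often. Since $x_*(t+\log\sigma)\to0$, we have $(x_\varepsilon-x_*)(t+\log\sigma)\to x_0(t)$ locally uniformly. The zeros of $x_\varepsilon-x_*$ correspond to those of $h_\varepsilon-h_*$, and (iii) follows.
\end{proof}

Call $g$, or the density $f$, \emph{admissible} if the singular profile continues beyond $\theta=\pi/2$. We then call $g$ flat, closed or pointed according to the type of this profile. By Lemmas \ref{ends} and \ref{singular}(i), for fixed $k$ the admissible, the flat and the pointed functions form open subsets of $C^1[-1,1]$. Hence
\begin{equation}\label{path}
\text{\emph{every path of admissible functions from a flat one to a pointed one contains a closed one.}}
\end{equation}

\begin{lemma}\label{main}
Suppose that \eqref{focus} holds and that the singular profile of $f$ is closed. Then $f$ has solutions $K_j$ with $h_{K_j}(-e_n)\to0$ and $\inf_jh_{K_j}(e_n)>0$. Moreover, for every $N$, each density of the form \eqref{form}, with any $k\ge1$, that is close enough to $f$ in $L^1$ has at least $N$ solutions.
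\end{lemma}

\begin{proof}
Put $\theta_1=3\pi/4$. By Lemma \ref{singular}(ii), there is $\varepsilon_0>0$ such that for $\varepsilon<\varepsilon_0$ the regular profile reaches $\theta_1$, with $R_\varepsilon(\theta_1)>0$ and $Z_\varepsilon(\theta_1)>Z_*(\theta_1)/2$. Let $T_\varepsilon$ be its terminal angle, and let
\[
D_\varepsilon=(R_\varepsilon-R_*,\,Z_\varepsilon-Z_*)\quad\text{on }[0,T_\varepsilon].
\]
Since $R_*>0$ on $(0,\pi)$ and $R_*(\pi)=0$, the first coordinate of $D_\varepsilon(T_\varepsilon)$ is positive, zero or negative according as the regular profile is flat, closed or pointed.

\textbf{Step 1.} Show that $D_\varepsilon$ does not vanish.

We have $D_\varepsilon(0)=(0,-\varepsilon)$, so the two profiles are different. By uniqueness for \eqref{sys}, $D_\varepsilon$ has no zero in $(0,T_\varepsilon)$. If $D_\varepsilon(T_\varepsilon)=0$, then both profiles are closed and end at the same point $(0,Z_*(\pi))$. The substitution $(\theta,Z)\mapsto(\pi-\theta,-Z)$ turns them into two profiles for $f(\pi-\theta)$ with the same initial point below the origin. This density is positive and continuous near $\theta=0$, so we contradict the uniqueness in Lemma \ref{regular} with $k=n-1$.

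\textbf{Step 2.} Count the turns of $D_\varepsilon$.

Write $D_\varepsilon=A(\cos\psi_\varepsilon,\sin\psi_\varepsilon)$, where $A>0$, $\psi_\varepsilon$ is continuous and $\psi_\varepsilon(0)=-\pi/2$. By Lemmas \ref{ends} and \ref{regular}, $\psi_\varepsilon(T_\varepsilon)$ is continuous in $\varepsilon\in(0,\varepsilon_0)$. With $\omega=\theta-\psi_\varepsilon$, we have
\[
h_\varepsilon-h_*=A\sin\omega,\qquad (h_\varepsilon-h_*)'=A\cos\omega .
\]
Differentiating the first identity shows that $\omega'=1$ whenever $\sin\omega=0$. So $\omega$ starts at $\pi/2$ and crosses multiples of $\pi$ only upwards. If $h_\varepsilon-h_*$ has $j$ zeros, then $\omega(T_\varepsilon)\ge j\pi$. By Lemma \ref{singular}(iii),
\[
\psi_\varepsilon(T_\varepsilon)\to-\infty\quad\text{as }\varepsilon\to0 .
\]
Thus $\cos\psi_\varepsilon(T_\varepsilon)$ takes each of the values $1$, $0$ and $-1$ for arbitrarily small $\varepsilon$. In other words, all three types of regular profiles occur for arbitrarily small $\varepsilon$. By Lemma \ref{body}, each closed one gives a solution $K$ with $h_K(-e_n)=\varepsilon$ and $h_K(e_n)>Z_*(\theta_1)/2$.

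\textbf{Step 3.} Perturb the density.

Choose $\varepsilon_0>\varepsilon_1>\dots>\varepsilon_{N+1}>0$ such that the regular profiles for $\varepsilon_1,\dots,\varepsilon_{N+1}$ are alternately flat and pointed. Let $\tilde f$ be of the form \eqref{form} and close to $f$ in $L^1$. By Lemma \ref{regular} and compactness, all its regular profiles with $\varepsilon\in[\varepsilon_{N+1},\varepsilon_1]$ reach $\theta_1$ with $R,Z>0$. By Lemma \ref{ends}, the types at $\varepsilon_1,\dots,\varepsilon_{N+1}$ are unchanged. Since flat and pointed are disjoint open conditions, each of the $N$ intervals $(\varepsilon_{i+1},\varepsilon_i)$ contains a closed profile. Lemma \ref{body} gives $N$ different solutions.
\end{proof}

\vskip 20pt
\section{\bf The multiplicity}

It remains to find densities whose singular profile is closed.

\begin{proof}[Proof of Theorem \ref{log}]
Let $q=n$ and $k=n-1$, so that \eqref{focus} holds, and let $f=e^{\tau u_n}=e^{-\tau\cos\theta}$. We drop the star from the singular profile. On $[\theta_0,\pi/2)$ the function $R$ increases, and $h$ has a positive lower bound by \eqref{supp} with $\alpha=\theta_0$. So $\ell$ is bounded there, and $f$ is admissible for every $\tau$. By \eqref{path}, Lemma \ref{main} and Theorem \ref{reg}, it suffices to carry out the following two steps.

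\textbf{Step 1.} Show that $f$ is flat for $\tau=0$.

For $\pi-T<\theta<\pi/2$, \eqref{supp} and $Z>0$ give
\[
h(\pi-\theta)\ge R(\theta)\sin\theta+Z(\theta)\cos\theta>h(\theta).
\]
Hence, by \eqref{P},
\[
\frac{R(T)^{n-1}}{n-1}=\int_0^{\pi/2}\frac{\cos\theta\sin^{n-2}\theta}{h(\theta)}\,d\theta-\int_{\pi-T}^{\pi/2}\frac{\cos\theta\sin^{n-2}\theta}{h(\pi-\theta)}\,d\theta>0 .
\]

\textbf{Step 2.} Show that $f$ is pointed for large $\tau$.

Let $\tau\ge4$. The constants $c,C>0$ below depend only on $n$. On $(0,\pi/2]$ we have $h\le R\sin\theta$, so
\[
(R^n)'\ge nf\cos\theta\sin^{n-3}\theta .
\]
Fix $\theta\in(0,\pi/2]$, and put $\alpha=(1-1/\tau)\theta$. On $[(1-2/\tau)\theta,\alpha]$ the density is at least $e^{-\pi}f(\theta)$, and the cosine is at least $1/\tau$. Integrating over this interval, we get
\[
R(\theta)^n\ge R(\alpha)^n\ge c\,\tau^{-2}f(\theta)\theta^{n-2}.
\]
Since $h(\alpha)>0$, we have $Z(\alpha)\le R(\alpha)\tan\alpha$. So \eqref{supp} gives
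\[
h(\theta)\ge R(\alpha)\sin(\theta-\alpha)\ge c\,R(\alpha)\,\theta/\tau .
\]
As $f(\theta)\le1$, it follows that
\[
\ell(\theta)\le \frac{C\tau f(\theta)\theta^{n-3}}{R(\alpha)^{n-1}}\le C\tau^3\theta^{-2/n}.
\]
This bound is integrable, since $n\ge3$. Therefore $R(\pi/2)+Z(\pi/2)\le C\tau^3$.

Suppose that $T=\pi$, and let $(R_1,Z_1)$ be the value of the profile at $3\pi/4$. For $\theta\ge\pi/2$, the function $R$ decreases and $h\ge R\sin\theta$. So $(ZR^{n-1})'\le R^{n-1}Z'\le f$, and
\[
R_1^{n-1}(Z_1+2R_1)\le C\tau^{3n}+e^{\tau/\sqrt2}.
\]
On the other hand, $h\le Z_1+2R_1$ on $[3\pi/4,\pi]$ by \eqref{bounds}. Integrating \eqref{P} over $[5\pi/6,\pi]$ gives
\[
R_1^{n-1}(Z_1+2R_1)\ge c\,e^{\sqrt3\,\tau/2}.
\]
The two estimates are incompatible for large $\tau$. Hence $T<\pi$.
\end{proof}

\begin{lemma}\label{poly}
Let $n\ge2$, $q>1$ and $k>1$. There is a polynomial $g$, positive on $[-1,1]$, that is closed. If $k=n-1$ and $q<n-1$, then $g$ can be chosen even.
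\end{lemma}

\begin{proof}
It suffices to find a segment of admissible functions in $C^1[-1,1]$, even ones in the second case, with one flat and one pointed endpoint. Indeed, approximate the endpoints in $C^1$ by polynomials, even ones in the second case. By openness and compactness, the new segment has the same properties, and \eqref{path} applies.

Below we regard $g$ as a function of $\theta$. Fix a small $\delta>0$, and let $(R_0,Z_0)$ be the value at $\delta$ of the singular profile for $g=1$. We only use functions with $g=1$ on $[0,\delta]$, so this value does not change. Note that $R_0\sin\theta-Z_0\cos\theta>0$ on $[\delta,\pi]$.

\textbf{Step 1.} The general case.

Choose a smooth positive $g_0$ with $g_0=1$ on $[0,\delta]$ and with very small integral over $[\delta,\pi]$. Its singular profile stays close to $(R_0,Z_0)$ on $[\delta,\pi]$, so $g_0$ is flat. Let $\beta\ge0$ be smooth, non-zero and supported in $(3\pi/4,\pi)$. The singular profiles of the functions $g_0+A\beta$, $A\ge0$, agree up to $3\pi/4$, so these functions are admissible. By \eqref{drop}, they are pointed for large $A$.

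\textbf{Step 2.} Two profiles near the north pole.

Now let $k=n-1$ and $q<n-1$. Consider the profile for $f=1$ with value $(R_0,z)$ at $\pi-\delta$, where $z\ge Z_0$. Since $h\le\rho$ and $\rho\ge z$, \eqref{P} gives
\[
(R^{n-1})'\le-(n-1)z^{n-1-q}|\cos\theta|\sin^{n-2}\theta .
\]
So this profile is pointed for some large value $z=Z_1$.

We claim that it is flat for $z=Z_0$, if $\delta$ was chosen small enough. For $0<\vartheta\le\delta$, as long as the profile exists, \eqref{supp} and \eqref{asym} give
\[
h(\pi-\vartheta)\ge R_0\sin\vartheta+Z_0\cos\vartheta\ge(1+o(1))(b+\gamma)\,a\vartheta^b\quad\text{as }\delta\to0 .
\]
Since $b+\gamma>1$, we can fix $\lambda>0$ with $\lambda^{q-1}<1-(b+\gamma)^{-1}$. By \eqref{bounds}, $Z\le Z_0+R_0\tan\delta=o(R_0)$. Hence $\rho/R=1+o(1)$ as long as $R\ge\lambda R_0$. From \eqref{sys},
\[
(R^{q-1})'=(q-1)\Big(\frac\rho R\Big)^{n-q}\frac{\cos\theta\sin^{n-2}\theta}{h}.
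\]
So, while $R\ge\lambda R_0$, the function $R^{q-1}$ decreases by at most
\[
\frac{(1+o(1))(q-1)}{(b+\gamma)a}\int_0^\delta\vartheta^{k-1-b}\,d\vartheta=\frac{1+o(1)}{b+\gamma}\cdot\frac{\delta^{(q-1)\gamma}}{a\gamma}=\frac{1+o(1)}{b+\gamma}\,R_0^{q-1},
\]
where we used \eqref{const} with $F(0)=1$. For small $\delta$, it follows that $R$ never drops to $\lambda R_0$. This proves the claim.

\textbf{Step 3.} The even case.

We join the two polar caps by an almost cylindrical piece of variable length. Take smooth functions $\chi_j$ and $\beta_j$, invariant under $\theta\mapsto\pi-\theta$, as follows. We require $\chi_j>0$, $\chi_j=1$ on $[0,\delta]$, and $\int_\delta^{\pi-\delta}\chi_j\,d\theta\to0$. We require $\beta_j\ge0$, supported in $|\theta-\pi/2|\le1/j$, with $\int\beta_j\sin^{n-2}\theta\,d\theta=1$. For $Z_0\le z\le Z_1$, put
\[
g_{j,z}=\chi_j+A(z)\beta_j,\qquad A(z)=R_0^{n-1}\int_{Z_0}^z(R_0^2+s^2)^{\frac{q-n}{2}}\,ds .
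\]
For fixed $j$, these functions form a segment of even densities.

Use $M=\int_\delta^\theta g_{j,z}\sin^{n-2}$ as the independent variable in \eqref{sys}. Then
\[
\frac{d}{dM}(R,Z)=\frac{\rho^{n-q}}{hR^{n-2}}\,(\cos\theta,\sin\theta).
\]
The part of $[\delta,\pi-\delta]$ with $|\theta-\pi/2|>1/j$ has $M$-length $o(1)$ as $j\to\infty$. The remaining part has $M$-length $A(z)+o(1)$, and on it the right side converges locally uniformly to $(0,\rho^{n-q}R^{1-n})$. The flow of this field takes $(R_0,Z_0)$ to $(R_0,z)$ in time $A(z)$. Hence, for large $j$, the singular profile of $g_{j,z}$ reaches $\pi-\delta$, and its value there tends to $(R_0,z)$ uniformly in $z\in[Z_0,Z_1]$.

So for large $j$ the whole segment is admissible. By Step 2 and Lemma \ref{ends}, $g_{j,Z_0}$ is flat and $g_{j,Z_1}$ is pointed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Take $k=n-1$, so that \eqref{focus} is \eqref{range}. Apply Lemma \ref{main} to the polynomial given by Lemma \ref{poly}. The solutions are of class $C^\infty_+$ by Theorem \ref{reg}.
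\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Take $k=2$, so that \eqref{focus} holds for every $q$. By Lemmas \ref{poly} and \ref{main}, there is a positive polynomial $g$ on $[-1,1]$ such that the integrable density
\[
f(u)=g(u_n)(1+u_n)^{(3-n)/2}
\]
has infinitely many solutions. Approximate $f$ in $L^1$ by smooth positive functions of $u_n$, which are of the form \eqref{form} with $k=n-1$. By Lemma \ref{main} and Theorem \ref{reg}, every sufficiently close approximation has at least $N$ solutions in $C^\infty_+$.
\end{proof}

\end{document}
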